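\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ini}{\operatorname{in}}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\title{The anharmonic oscillators with a hidden symmetry\\ in any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a Schr\"odinger operator on $\R^V$ with a polynomial potential and with a finite dimensional invariant space of bound states of the form $p(x)e^{-Q(x)}$, where $p$ and $Q$ are polynomials. Suppose that this space is a module of a hidden Lie algebra, or that a change of variables and of gauge turns it into the space of all polynomials of degree at most $N$, with $N\ge2$. We determine all possible exponents $Q$, for every $V$. Apart from variables which decouple, $H$ is a sum of harmonic and sextic oscillators. The sextic ones are indexed by isoparametric submanifolds of type $A$, $B$ or $D$, subject to a condition on the multiplicities. They include models built on Jordan triple systems and on every Cartan--M\"unzner quartic. If the change of variables is invertible, only the known separable oscillators remain. The same necessary form of $Q$, without the condition on the multiplicities, holds for matrix operators of any size.
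\end{abstract}

\section{Introduction}

A Schr\"odinger operator is quasi-exactly solvable (QES) when it leaves invariant an explicit finite dimensional space of functions, so that some of its levels are the eigenvalues of a finite matrix \cite{tur0,ush}. The usual reason is a hidden symmetry: in suitable variables and in a suitable gauge, the operator is a polynomial in the generators of a Lie algebra acting on that space.

For one variable, the normalizable operators of this kind were classified by Gonz\'alez-L\'opez, Kamran and Olver \cite{gko1}. The polynomial potentials among them are the harmonic and the sextic oscillators.

Much less is known for several variables. The possible Lie algebras have been listed in the plane, but the selection of the Schr\"odinger operators in their enveloping algebras leads to non linear closure conditions, which have been used mainly to produce examples \cite{gko2}. Among the known models are Ushveridze's multi dimensional sextic oscillators \cite{ush} and several many-body problems with singular interactions \cite{mrt,hs,ggr,st}. Turbiner conjectured that the problems in the flat plane are always separable \cite{tur1}. This is false in general, although versions of it hold for imprimitive algebras in two and three dimensions \cite{mil,fb}. We know of no earlier classification of the polynomial potentials, and of no bound on their degree, for $V\geq 2$.

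For systems, Brihaye and Nuyts \cite{bn} constructed the matrix operators in several variables which preserve a sum of two spaces of polynomials, together with the superalgebras they generate. The question of which Hamiltonians arise from such operators is not treated there.

Our aim is to answer this question for anharmonic oscillators, with no restriction on the number of variables, the hidden algebra or the change of variables. The definitions are given in Sect.~2. In Sect.~3 we construct QES oscillators from isoparametric submanifolds. The main result, stated and discussed in Sect.~4, is that no other exponents occur. It is proved in Sect.~5.

\section{Operators with a hidden symmetry}

We consider $H=-\Delta+U(x)$ on $\R^V$, where $U$ is an $r\times r$ matrix of real polynomials. An \emph{algebraic sector} of $H$ is an invariant space $e^{-Q}\cW$, where the \emph{exponent} $Q$ is a real polynomial tending to $+\infty$ at infinity and $\cW$ is a finite dimensional space of real polynomial vectors. Thus $\cW$ is preserved by
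\begin{equation}
T=e^{Q}He^{-Q}=-\Delta+2\nabla Q\cdot\nabla+U-|\nabla Q|^2+\Delta Q .\label{T}
\end{equation}
Since $Q$ grows at least like a positive power of $|x|$, all moments of $e^{-2Q}$ are finite.

Following \cite{bn}, we write $P(N,n)$ for the polynomials of degree at most $N$ in $n$ variables. The substitution of functions $y_1(x),\dots,y_n(x)$ gives a space $P(N,n)[y]$. We say that the sector has a \emph{hidden symmetry} in either of the following cases.
\begin{itemize}
\item[(a)] There are a non constant map $y$, a matrix $G(x)$ with $\det G\not\equiv0$ and integers $N_j\ge2$ such that
\[
\cW=G(x)\bigl(P(N_1,n)[y]\oplus\dots\oplus P(N_r,n)[y]\bigr).
\]
\item[(b)] We have $r=1$ and $\dim\cW\ge2$, and $T$ belongs to the associative algebra generated by the first order differential operators which preserve $\cW$.
\end{itemize}
In (a) the number $n$ is arbitrary. The $y_i$ need not be independent and need not determine $x$. They are rational, and $G$ is polynomial, because the columns of $G$ and their products with the $y_i$ lie in $\cW$. Case (b) covers all hidden Lie algebras of first order operators.

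Let $K$ be the field generated by the \emph{new variables}: the $y_i$ in case (a), the ratios of elements of $\cW$ in case (b). The degree of a rational function is the degree of its numerator minus that of its denominator. We put $\Gamma(f,g)=\nabla f\cdot\nabla g$ and $\N=\{0,1,\dots\}$. The hidden symmetry will be used only through the next lemma.

\begin{lemma}\label{l1}
There are a polynomial $h\ne0$ and an algebra $\cO$ of rational functions of degree $\le0$, with field of fractions $K$, which is stable under $\Gamma$ and under
\begin{equation}
\cL=\Delta_h-2\nabla Q\cdot\nabla,\qquad \Delta_h=\Delta+\frac2r\,\frac{\nabla h}{h}\cdot\nabla .\label{L}
\end{equation}
If $r=1$, then $h\in\cW$ and $\cW\subset hK$.
\end{lemma}

\noindent\emph{Proof.} In case (b), take $h\in\cW$ of maximal degree and $\cO=\R[\cW/h]$. After conjugation by $h$, a first order operator preserving $\cW$ maps $1$ and the generators of $\cO$ into $\cO$. It therefore preserves $\cO$. Hence so does $h^{-1}Th=-\cL+T(h)/h$, and so does $\cL$.

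In case (a), divide $1,y_1,\dots,y_n$ by one of them which has maximal degree, and absorb its powers in $G$. We may then assume $\deg y_i\le0$, and we take $\cO=\R[y]$. The $j$-th diagonal entry of $G^{-1}TG$ is a second order operator mapping $1,y_i,y_iy_l$ into $\cO$, so it preserves $\cO$. Remove the terms of order zero and average over $j$. The result is $-\cL$, with $h=\det G$.

In both cases $2\Gamma(f,g)=\cL(fg)-f\cL g-g\cL f\in\cO$. \hfill$\square$

\section{Operators built on isoparametric quartics}

A submanifold $L$ of a Euclidean space $X$ is \emph{isoparametric} if its normal bundle is flat and its principal curvatures along parallel normal fields are constant. We use the following results of Terng \cite{ter,pt}, for $L$ connected and contained in a sphere about the origin.
\begin{itemize}
\item $L$ is an open part of a compact isoparametric submanifold. The parallel and focal manifolds of the latter, called \emph{leaves}, partition $X$. Its normal spaces, called \emph{sections}, are linear subspaces meeting all leaves orthogonally. The normal space of any leaf at a point is the union of the sections through that point.
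\item The focal points in a section fill finitely many walls $\ell=0$. To each wall corresponds a common eigenspace $E_\ell$ of the shape operators, of dimension $m_\ell$. When the base point moves along $E_\ell$, the section turns about the wall, and the unit normal $n_\ell$ of the wall sweeps out the unit sphere of $E_\ell\oplus\R n_\ell$.
\item The reflections in the walls generate a finite Weyl group. Restriction to a section identifies the \emph{basic} polynomials, those constant on the leaves, with the invariants of this group. A splitting of the Weyl group gives a product decomposition of $X$ and of the leaves.
\end{itemize}
The Hessian of a basic function $f$ acts on $E_\ell$ by the scalar $\ell(\nabla f)/\ell(x)$. In orthonormal coordinates $x_i$ on a section, this gives
\begin{equation}
\Delta f=\sum_i\partial_i^2f+\nabla\log|J|\cdot\nabla f,\qquad J=\prod_\ell\ell^{m_\ell}.\label{rad}
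\end{equation}

We call $X$ a \emph{block} of rank $k$ if the Weyl group is $A_{k-1}$, $B_k$ or $D_k$, acting on the section $\R^k$ by signed permutations in the standard way. The corresponding orthonormal bases $c_1,\dots,c_k$ of the sections are the \emph{frames}. Every $x\in X$ can be written $x=\sum x_ic_i$ in some frame, and the block carries the quartic form
\begin{equation}
\Phi(x)=\tfrac14\,(x_1^4+\dots+x_k^4).
\end{equation}
We denote by $m_-,m_+,m_0$ the multiplicities of $x_i-x_j$, $x_i+x_j$ and $x_i$, with the value $0$ when there is no such wall.

By Thorbergsson's theorem \cite{tho}, the leaves of an irreducible isoparametric family of rank $\ge3$ are the isotropy orbits of a symmetric space. Together with the results of Cartan and M\"unzner in rank two \cite{cec}, this gives the list of blocks.
\begin{enumerate}
\item $k=1$: any Euclidean space, with $4\Phi=|x|^4$.
\item $A_1$ and $D_2$: pairs $(u,v)\in\R^p\oplus\R^q$ with $1\le p\le q$ and $q\ge2$. Here $x_{1,2}=(|u|\pm|v|)/\sqrt2$, $m_-=q-1$ and $m_+=p-1$.
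\item $B_2$: $16\Phi=3|x|^4\pm F$, where $F$ is the Cartan--M\"unzner polynomial of an isoparametric hypersurface of a sphere with four principal curvatures.
\item $A_{k-1}$, $k\ge3$: hermitian matrices over $\R,\C,\mathbb H$ and, for $k=3$, over the octonions. The $x_i$ are the eigenvalues, $m_-=1,2,4,8$ and $m_+=0$.
\item $B_k$ and $D_k$, $k\ge3$: rectangular matrices over $\R,\C,\mathbb H$; skew matrices over $\R,\C$; complex symmetric matrices; quaternionic skew-hermitian matrices; the split and the complexified Albert algebras. The $x_i$ are the singular values of these Jordan triple systems \cite{loos}.
\end{enumerate}
A block is \emph{admissible} if $k=1$, or if
\begin{equation}
m_-\equiv m_+\pmod 2\qquad\text{and}\qquad m_+=0\ \Rightarrow\ m_-=2 .\label{adm}
\end{equation}
All blocks in 1, 3 and 5 are admissible. In 4 only the complex matrices are. In 2 the condition is that $q-p$ be even, with $q=3$ if $p=1$.

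A symmetric operator $A$ on a block is \emph{compatible} if
\begin{equation}
\langle A^nc_i,c_j\rangle=0\quad\text{for all frames, all } i\ne j \text{ and all } n\ge1.\label{comp}
\end{equation}
Scalars are compatible, and for $k=1$ every $A$ is.

\begin{prop}\label{p1}
Let $X$ be an admissible block, let $A$ be compatible and let $a>0$. Put
\[
Q=a\Phi+\tfrac12\langle Ax,x\rangle,\qquad \nu_0=3+m_0+2m_-(k-1).
\]
There is a harmonic polynomial $h$ such that, for every $N\in\N$, the operator
\begin{equation}
H_N=-\Delta+|\nabla Q|^2-a(\nu_0+4N)|x|^2\label{HN}
\end{equation}
has an algebraic sector $e^{-Q}h\cA_N$, where $\cA_N$ contains $1,|x|^2,\dots,|x|^{2N}$. There are an integer $l\ge1$ and polynomials $y_1,\dots,y_n$ with $\cA_{lN}=P(N,n)[y]$ for all $N$.
\end{prop}

\noindent\emph{Proof.} If $m_+=m_-$, take $h=1$. For $\R^p\oplus\R^q$, take a homogeneous harmonic polynomial of degree $(q-p)/2$ in $u$. For complex hermitian matrices take $h=\prod_{i<j}(x_i+x_j)$. It is harmonic by (\ref{rad}), because $\prod_{i<j}(x_i-x_j)$ and $\prod_{i<j}(x_i^2-x_j^2)$ are harmonic on $\R^k$. In all cases, $\Delta_h$ acts on basic functions by (\ref{rad}), with $J$ replaced by
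\[
Jh^2\ \propto\ \prod_ix_i^{m_0}\prod_{i<j}(x_i^2-x_j^2)^{m_-}.
\]
Hence $\Delta_h\Phi=\nu_0|x|^2$. With $\xi=\nabla\Phi\cdot\nabla$, conjugation by $he^{-Q}$ turns $H_N$ into
\[
-\Delta_h+2Ax\cdot\nabla+2a\,(\xi-2N|x|^2)+\text{const}.
\]
We need spaces $\cA_N$ stable under the first three terms. On a section, with $\lambda_i=x_i^2$,
\begin{equation}
\xi-2N|x|^2=2\sum_i\bigl(\lambda_i^2\partial_{\lambda_i}-N\lambda_i\bigr).\label{raise}
\end{equation}
In the first three cases below $l=1$ and $\cA_N=W^N$, the span of the products of $N$ elements of a space $W\ni1$. It is then enough to check stability for $N=1$ and the inclusion $\Gamma(W,W)\subset W^2$.

\paragraph{Case 1. $A$ is scalar.} This is the computation of Hou and Shifman \cite{hs}, applied to the radial part. Let $W$ be spanned by $1$ and the elementary symmetric functions of the $\lambda_i$. Then $W^N$ consists of the symmetric polynomials of degree $\le N$ in each $\lambda_i$. It is preserved by (\ref{raise}), by $x\cdot\nabla$ and by
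\[
\Delta_h=\sum_i\bigl(4\lambda_i\partial_{\lambda_i}^2+2(1+m_0)\partial_{\lambda_i}\bigr)+4m_-\sum_{i<j}\frac{\lambda_i\partial_{\lambda_i}-\lambda_j\partial_{\lambda_j}}{\lambda_i-\lambda_j}.
\]

\paragraph{Case 2. $k=1$.} This is Ushveridze's oscillator \cite{ush}. The span of $1$ and of the squares of the coordinates in an eigenbasis of $A$ has the required properties.

\medskip
From now on $k\ge2$ and $A$ is not scalar. Let $\Pi_\alpha$ be its spectral projections. Let $M$ be the set of all vectors $\pm c_i$ of all frames, and let $\cC=\R M=\{4\Phi=|x|^4\}$. The normal space of $\cC$ at $c\in M$ is spanned by the other vectors of the frames containing $\pm c$. In particular, $\operatorname{dist}(x,\cC)^2=|x|^2-\max_i x_i^2$. By (\ref{comp}), the fields $\Pi_\alpha x$ are tangent to $\cC$. As $\cC$ is algebraic, it is preserved by every invertible $b=\sum b_\alpha\Pi_\alpha$.

\paragraph{Case 3. $k=2$.} For $\R^p\oplus\R^q$, the cone is the quadric $|u|^2=|v|^2$. The maps $b$ multiply the non degenerate form $|u|^2-|v|^2$ by scalars. So $A$ has just two eigenspaces, both isotropic, and $p=q$. Thus $m_+=m_-$ and $h=1$ for all the blocks in question, and $M$ is connected.

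Put $D=x_1^2x_2^2$ and $\rho_\alpha=|\Pi_\alpha x|^2$. The reflections $1-2\Pi_\alpha$ preserve $|x|$ and the distance to $\cC$, hence $D$. Therefore $D=\sum_{\alpha\le\beta}D_{\alpha\beta}$, where $D_{\alpha\beta}=D_{\beta\alpha}$ has the same multidegree as $\rho_\alpha\rho_\beta$. We take
\[
W=\operatorname{span}\{1,\ \rho_\alpha,\ D_{\alpha\beta}\},
\]
which is stable under each $\Pi_\alpha x\cdot\nabla=\frac12\Gamma(\rho_\alpha,\cdot)$.

Every $D\circ b$ vanishes to second order on $\cC$, and hence so does every $D_{\alpha\beta}$. On a section, $D_{\alpha\beta}$ is therefore a multiple of $\lambda_1\lambda_2$, while $\rho_\alpha=p_1\lambda_1+p_2\lambda_2$ with $p_i=\rho_\alpha(c_i)$. Since $\nabla D$ is tangent to the section, we find
\[
D_\alpha:=\Pi_\alpha x\cdot\nabla D=2(p_1+p_2)D,\qquad |\Pi_\alpha\nabla D|^2=2|x|^2D_\alpha-4\rho_\alpha D .
\]
By (\ref{raise}), $\xi-2|x|^2$ sends $1,\rho_\alpha,D_{\alpha\beta}$ to $-2|x|^2,-D_\alpha,0$, which lie in $W$. The terms $\langle\Pi_\alpha\nabla D_{\alpha\beta},\nabla D_{\alpha\gamma}\rangle$ of $|\Pi_\alpha\nabla D|^2$ have different multidegrees for different pairs $\{\beta,\gamma\}$. So each of them lies in $W^2$, and $\Gamma(W,W)\subset W^2$.

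It remains to show that $S_\alpha=\tr(\Pi_\alpha\Hess D)$ is a combination of the $\rho_\beta$. Separating multidegrees will then give $\Delta W\subset W$. On a section, the coefficient of $x_1x_2$ in $S_\alpha$ is twice the difference of the traces of $\Pi_\alpha$ over $E_{x_1+x_2}$ and $E_{x_1-x_2}$. In every frame, $\rho_\alpha$ takes the same value on the two vectors $(c_1\pm c_2)/\sqrt2$. Turning the section about the two walls, we see that these traces are $m_\pm(p_1+p_2)/2$. So $S_\alpha$ has no term in $x_1x_2$, and it suffices to compute it on $M$.

Let $c\in M$, let $\mathcal N$ be the normal space of $\cC$ at $c$, and put $b=\sum\sqrt{t_\alpha}\,\Pi_\alpha$. The Gram determinant $g(t)$ of $b^{-1}$ on $\mathcal N$ is a Laurent polynomial in the $t_\alpha$. At the point $bc$, the Hessian of $D$ is $2|bc|^2$ times the orthogonal projection on the normal space $b^{-1}\mathcal N$. Hence
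\[
t_\alpha\frac{\partial\log g}{\partial t_\alpha}=-\frac{S_\alpha(bc)}{2|bc|^2}.
\]
The numerator and the denominator are linear in $t$. So $g$ is a Laurent monomial times a power of $|bc|^2$, and $S_\alpha(c)=2n_\alpha-2m\rho_\alpha(c)$ with integers $n_\alpha,m$. One choice of these integers is valid on an open part of $M$, and hence on all of $M$ by analyticity.

\paragraph{Case 4. $k\ge3$.} We use \cite[Theorem 3.2]{bgl}. Consider the cone of highest weight vectors in the complex rectangular matrices, in the complex symmetric or skew matrices, or in the $27$ dimensional module of $E_6$. A linear vector field tangent to it is, respectively, $x\mapsto sx+xt$, $x\mapsto sx+xs^{T}$, or an element of $e_6\oplus\C$.

The complexification of $\cC$ is one of these cones, or has one of them as its singular locus (quaternionic matrices), or is a product of two of them (when $X$ is a complex space). So the theorem applies to $\Pi_\alpha$, which has exactly two eigenvalues.

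This rules out hermitian, skew-hermitian and symmetric matrices, where two distinct eigenvalues of $s$ produce three. It also rules out the Albert algebras: along a chain from the highest to the lowest of the $27$ weights, every simple root is subtracted at least twice. For rectangular matrices, $s$ or $t$ must be scalar. For skew matrices, all eigenvalues of $s$ but one must coincide. Since $\Pi_\alpha\Pi_\beta=0$ for $\alpha\neq\beta$, two possibilities remain:
\begin{itemize}
\item $X$ consists of rectangular matrices, and $A$ is the multiplication on one side by a hermitian matrix;
\item $X=\Lambda^2\mathbb F^{\,p}$ with $\mathbb F=\R$ or $\C$, and the eigenspaces of $A$ are $v\wedge\mathbb F^{\,p}$ and $\Lambda^2v^\perp$ for some vector $v$.
\end{itemize}
In both, $h=1$. Let $\mathsf G$ be the group of unitary multiplications on the other side in the first case, and the unitary stabilizer of $v$ in the second. It preserves $\Phi$ and commutes with $A$. It contains an element which reverses any given vector of a frame and fixes the others. In the second case this is the reflection along a vector orthogonal to $v$ in the plane of $c_i$. So the $\mathsf G$-invariant polynomials are even in each $x_i$.

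Let $\mathcal F_N$ be the space of polynomials of degree $\le2N$ on every line parallel to a vector of $M$, and let $\cA_N$ be its $\mathsf G$-invariant part. Both spaces are stable under $\Delta$ and $Ax\cdot\nabla$. Along such a line all the $x_i^2$ but the largest stay bounded. As the set of frames is compact, $\cA_N$ is therefore also the space of invariants of degree $\le N$ in each $\lambda_i$ on every section. So it is finite dimensional and stable under (\ref{raise}).

Finally, the $\mathcal F_N$ are modules for the general linear groups acting on $X$. After complexification, the polynomial ring is multiplicity free, and its highest weight vectors are the monomials in the leading minors or Pfaffians \cite{howe}. The degree along $M$ is additive on products, since $M$ is connected and analytic. Hence the highest weight vectors of $\bigoplus\mathcal F_N$ form a finitely generated monoid, and this algebra is finitely generated. By Hilbert's theorem, so is $\bigoplus\cA_N$. It follows that $\cA_{lN}=(\cA_l)^N$ for some $l$ and all $N$. \hfill$\square$

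\section{Classification}

We now state the converse. Let $X''\subset\R^V$ be the space of directions along which all the new variables are constant. We call its coordinates $x''$ \emph{spectators}. They have to be allowed for, since one can always add to $H$ an oscillator in other variables with a single known state $e^{-Q''(x'')}$.

\begin{prop}\label{p2}
Let $H$ have an algebraic sector with a hidden symmetry. After a translation, there is an orthogonal decomposition $\R^V=X_1\oplus\dots\oplus X_s\oplus X_0\oplus X''$, with $s\ge0$, such that $Q=Q'+Q''(x'')$ and
\begin{equation}
Q'=\sum_{b=1}^s\Bigl(a_b\Phi_b(x^{(b)})+\tfrac12\langle A_bx^{(b)},x^{(b)}\rangle\Bigr)+Q_0(x_0).\label{Qform}
\end{equation}
Here $X_1,\dots,X_s$ are blocks, $a_b>0$, the $A_b$ are compatible, and $Q_0$ is a positive definite quadratic form on $X_0$.

If $r=1$, all the blocks are admissible and, for some positive integers $\nu_b$,
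\begin{equation}
U=|\nabla Q'|^2-\sum_b a_b\nu_b\,|x^{(b)}|^2+U''(x'').\label{Uform}
\end{equation}

Conversely, every exponent of this form, with admissible blocks and $X''\ne\R^V$, occurs for scalar operators with sectors of type {\rm(a)} and arbitrarily large $N$.
\end{prop}

The converse follows from proposition \ref{p1}. One multiplies the sectors $\cA_{lN}$ of the blocks by the polynomials of degree $\le N$ in $x_0$, and takes $U''=|\nabla Q''|^2-\Delta Q''$.

In particular, a scalar potential with a hidden symmetry and no spectators has degree $2$ or $6$, whatever the number of variables. We describe the other consequences before turning to the proof.

\begin{description}
\item[Invertible changes of variables.] Suppose that the new variables have rank $V$, as they do in the usual Lie algebraic construction. Then all blocks have rank one. Indeed, Step 6 below shows that the elements of $K$ are invariant under the local map $x\mapsto x-2x_1c_1$. Since $K$ is closed under $\Gamma$, this map is then an isometry. But if $k\ge2$, it multiplies lengths in $E_{x_1-x_2}$ by $|x_1+x_2|/|x_1-x_2|$.

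A scalar $H$ is therefore a sum of harmonic oscillators and of Ushveridze's oscillators
\[
-\Delta+\bigl|\,a|x|^2x+Ax\,\bigr|^2-a\nu|x|^2 .
\]
These separate in ellipsoidal coordinates \cite{ush,woj}, combined with spherical ones when $A$ has multiple eigenvalues. So Turbiner's separability conjecture holds for this class in every dimension. The same conclusion holds for $V\le3$ without spectators, because admissible blocks of rank $\ge2$ have dimension at least $4$.

\item[The other oscillators.] The first ones are $8\Phi=|u|^4+6|u|^2|v|^2+|v|^4$ on $\R^2\oplus\R^2$ and on $\R\oplus\R^3$. The same quartic on $\R^2\oplus\R^3$ never occurs for a scalar operator.

For real $k\times p$ matrices and any symmetric $p\times p$ matrix $B$, formula (\ref{HN}) gives
\[
U=\tr\bigl(x\,(x^Tx+B)^2\,x^T\bigr)-(k+p+1+4N)\tr(x^Tx).
\]
If $\gamma_0,\dots,\gamma_m$ is the Clifford system of a hypersurface of Ferus, Karcher and M\"unzner \cite{fkm}, one may take
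\[
8\Phi=|x|^4+\sum_j\langle\gamma_jx,x\rangle^2,\qquad A=\alpha+\beta\gamma_0 .
\]
Infinitely many of these hypersurfaces are not homogeneous. The leaves are then not the orbits of any group of isometries.

\item[The value $N=1$.] This value has to be excluded in (a). For any $d\ge1$, take $Q=|x|^{2d}$ and $U=|\nabla Q|^2-\Delta Q-4d\,|x|^{2d-2}$. Then $T$ annihilates the linear forms, which make up the space $x_1P(1,V-1)[x_i/x_1]$ in Cartesian coordinates.
\end{description}

\section{Proof of proposition 2}

We start from lemma \ref{l1}. Several of the ideas used below are borrowed. The passage from an algebra closed under $\Gamma$ to an equidistant foliation appears in \cite{mil,fb,mr}, and averaging over the leaves appears in \cite{lr}. Step 3 is a form of the method of Kowalevski exponents \cite{yos}. Step 4 is modelled on the Peirce decomposition of Jordan theory \cite{loos}.

\begin{lemma}\label{l2}
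A rational function $q\ne0$ on a Euclidean space with $|\nabla q|^2=4q$ is the squared distance to an affine subspace.
\end{lemma}

\noindent\emph{Proof.} Where $q>0$, the function $\sqrt q$ has unit gradient. On a line meeting the domain of $q$, the rational function $q$ is thus locally bounded, hence continuous, and $\sqrt q$ is $1$-Lipschitz. So $\sqrt q$ extends to a $1$-Lipschitz function on the whole space.

Differentiation gives $(\Hess q)\nabla q=2\nabla q$. Hence $q(x+\frac t2\nabla q(x))=(1+t)^2q(x)$ for small $t$, and by rationality for all $t$. For $q(x)>0$ put $\pi=x-\frac12\nabla q(x)$ and $n=\nabla q(x)/|\nabla q(x)|$, so that $\sqrt q(\pi+tn)=|t|$. Any zero $z$ of the extension satisfies $|\pi+tn-z|\ge|t|$ for all real $t$, which forces $z-\pi\perp n$. So $\pi$ is the orthogonal projection of $x$ on the affine hull of the zeros, and $q(x)=|x-\pi|^2$. \hfill$\square$

\subsection*{Step 1. The centre}

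We show that, after a translation and with $X=X''^{\perp}$,
\begin{equation}
K\subset\R(x'),\qquad \varrho:=|x'|^2\in K\qquad(x'\in X).\label{centre}
\end{equation}
Let $Y$ be a smooth real affine variety with function field $K$, on which $\Gamma$ and $\cL$ have regular coefficients. Let $\Omega\subset\R^V$ be a non empty Zariski open set on which $h\ne0$ and the natural map $y:\Omega\to Y(\R)$ is a submersion. The form $\Gamma$ defines a metric $g$ on $y(\Omega)$ for which $y$ is a Riemannian submersion.

Let $L_\eta$ be the fibre over $\eta$, equipped with its volume measure multiplied by $w=|h|^{2/r}e^{-2Q}$. For almost all $\eta$ this measure has finite mass and finite second moment. Let $\sigma(\eta)$ be the mean value of $|x|^2$ on $L_\eta$.

For $v\in T_\eta Y$ and $x\in L_\eta$, let $\tilde v(x)$ be the horizontal lift of $v$, and put $\Theta_v(x)=x+\tilde v(x)$. Horizontal lines project to geodesics, so $y(\Theta_vx)=\exp v$ for small $v$. For $f\in K$, the function $w^{-1}\operatorname{div}(w\nabla f)=\cL f$ is constant on the fibres. Hence, for small $v$, the map $\Theta_v$ multiplies the fibre measure at $x$ by a factor $j(v)$ independent of $x$. Explicitly, $\log j(v)$ is the integral along the geodesic of the $1$-form on $Y$ which sends $\operatorname{grad}_gf$ to $\cL f-\Delta_gf$.

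Both $\exp v$ and $j(v)$ are analytic on a ball independent of $x$. For fixed $x$, the map $v\mapsto y(\Theta_vx)$ is rational, and the $2r$-th power of the Jacobian factor is entire in $v$. So both statements hold for all $v$ in the ball such that $\Theta_vx\in\Omega$. At such a point the line is still horizontal, and the reversed geodesic leads back to $x$.

For each $x$, the excluded $v$ form a null set. By Fubini's theorem, for almost every pair of nearby points $\eta$ and $\exp v$, the map $\Theta_v$ is a bijection between their fibres up to null sets, and it preserves the normalized measures. For such a pair,
\[
\sigma(\exp v)=\sigma(\eta)+(\text{a linear form in }v)+|v|^2 .
\]
Fix one $\eta$ for which this holds for almost all $v$. Near $\eta$, the function $\sigma$ then agrees almost everywhere with an analytic function. That function is algebraic over $K$, because $\exp$ is rational and locally invertible. Varying $\eta$, we see that its Hessian is $2g$.

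Let $\varrho\in K$ be the average of its conjugates over $K$. Again $\Hess_g\varrho=2g$, and after adding a constant we have $\Gamma(\varrho,\varrho)=4\varrho$. By lemma \ref{l2} and a translation, $\varrho=|x'|^2$, where $x'$ is the projection on a subspace $X\ne0$. Along a horizontal line with velocity $v$, the second derivative of $\varrho$ is $2|v|^2$. So all horizontal vectors lie in $X$, and $K\subset\R(x')$. This proves (\ref{centre}), with $X^\perp=X''$.

\subsection*{Step 2. Separation of the spectators}

The Euler operator $x'\cdot\nabla=\frac12\Gamma(\varrho,\cdot)$ preserves $K$. For $f\in K$, the rational function $f(tx')$ thus has its Taylor coefficients at $t=1$ in $K$, and so belongs to $K(t)$. It follows that the homogeneous terms of the expansion of $f$ at infinity lie in $K$, and that $K$ is generated by homogeneous elements.

The terms of positive degree in $\cL\varrho$ are those of $-4x'\cdot\nabla Q$. Therefore
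\[
Q=Q'(x')+Q''(x''),
\]
and the homogeneous parts $Q'_j$ of $Q'$ lie in $K$. Consequently $\nabla Q'_j\cdot\nabla$ and $\Delta_h$ preserve $K$.

As $Q'\to+\infty$ on $X$, its degree $d$ is even and its leading form $\Psi$ is non negative. If $d=2$, a translation gives (\ref{Qform}) with $s=0$, and we pass to Step 7. In Steps 3 to 6 we assume $e=d-2\ge2$ and work on $X$. We write $\xi=\nabla\Psi\cdot\nabla$ and denote its flow by $\phi_t$.

\subsection*{Step 3. The degree and the exponents}

We prove that $d=4$ and that the following two properties hold.
\begin{itemize}
\item[($\alpha$)] For every $f\in K$, the function $f\circ\phi_t$ belongs to $K(t)$.
\item[($\beta$)] If $|c|=1$ and $\nabla\Psi(c)=ac$ with $a>0$, the eigenvalues of $a^{-1}\Hess\Psi(c)$ lie in $\N$.
\end{itemize}
Let $\overline\cO$ consist of $0$ and of the leading homogeneous terms of the elements of $\cO$. The operator $\xi$ raises degrees by $e$, while $\cL+2\xi$ raises them by less. So $\overline\cO$ is stable under $\xi$. It is also stable under $f\mapsto\Gamma(f,f)$. Since its elements have degree $\le0$, each of them is killed by a power of $\xi$. Every homogeneous element of $K$ is a quotient of two elements of $\overline\cO$, and ($\alpha$) follows.

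Let $c$ be as in ($\beta$); a maximum of $\Psi$ on the unit sphere is such a point. Write $x=sc+z$ with $z\perp c$. Choose orthonormal coordinates $z_j$ in which $a^{-1}\Hess\Psi(c)$ is diagonal on $c^\perp$, with eigenvalues $\mu_j$. Up to terms which raise the order in $z$, the field $\xi$ equals
\begin{equation}
\xi_0=a\,s^e\,\vartheta,\qquad \vartheta=s\partial_s+\sum_j\mu_jz_j\partial_{z_j}.\label{xi0}
\end{equation}
For a rational function $f$, let $\ini f$ be its part of lowest order in $z$, and put $\cI=\ini\overline\cO$. This set is stable under $\xi_0$ and under $f\mapsto\sum_j(\partial_{z_j}f)^2$, and each of its elements is killed by a power of $\xi_0$. Now
\[
\xi_0^n=a^ns^{ne}\,\vartheta(\vartheta+e)\cdots(\vartheta+(n-1)e).
\]
So each element of $\cI$ is a finite sum of real eigenfunctions of $\vartheta$ whose eigenvalues, which we call weights, lie in $-e\N$.

Suppose that some $f\in\cI$ depends on $z_j$, through a component of weight $-ne$. After replacing $f$ by $\xi_0^nf$, this component has weight $0$ and still depends on $z_j$. Then $\partial_{z_j}f$ has a non zero component of weight $-\mu_j$. The component of highest weight in $\sum_l(\partial_{z_l}f)^2$ is a sum of real squares and cannot cancel. Its weight is at least $-2\mu_j$ and at most $0$. Hence $\mu_j\ge0$.

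If $f\in K$ is a homogeneous polynomial, then $(\ini f)f_1=f_2$ for some non zero $f_1,f_2\in\cI$. Comparing weights modulo $e$, we see that all weights of $\ini f$ lie in $e\mathbb Z$. Moreover $\mu_j\ge0$ for each $z_j$ occurring in $\ini f$. Since $\ini\varrho=s^2$, we get $e=2$. Next,
\[
a\varrho^2-4\Psi=2as^2\sum_j(1-\mu_j)z_j^2+O(z^3)
\]
lies in $K$. So every $\mu_j\ne1$ satisfies $\mu_j\ge0$ and $2+2\mu_j\in2\mathbb Z$. The eigenvalue on $c$ is $3$, and ($\beta$) is proved.

\subsection*{Step 4. Spectral decomposition}

\begin{lemma}\label{l3}
Let $\Psi\ge0$ be a quartic form which satisfies {\rm($\beta$)} and for which $|\phi_tx|^2$ is rational in $t$ over $\R(x)$. Then every $x$ can be written $x=\sum x_ic_i+x_0$, with the $c_i$ orthonormal and orthogonal to $x_0$, so that for some $a_i>0$ and all real $t_0,t_i$
\begin{equation}
\nabla\Psi\Bigl(\sum t_ic_i+t_0x_0\Bigr)=\sum a_it_i^3c_i .\label{spec}
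\end{equation}
\end{lemma}

\noindent\emph{Proof.} We use induction on the dimension. If $\Psi=0$, take $x_0=x$. Otherwise rescale $\Psi$ so that its maximum on the unit sphere is $1/4$, and let $M$ be the set where it is attained. For $c\in M$ we have $a=1$ and $\mu_j\le1$. By ($\beta$), $c^\perp$ is the sum of the eigenspaces $Z_1(c)$ and $Z_0(c)$ of $\Hess\Psi(c)$ for the eigenvalues $1$ and $0$.

The Taylor coefficients of $F(t)=|\phi_tx|^2$ are polynomials in $x$. Rationality means that their Hankel matrix has finite rank, so it persists when $x$ is restricted to a subspace, a line or a point.

\medskip
(i) \emph{$M$ is a submanifold with $T_cM=Z_1(c)$.} Put $\theta=\phi_tx/|\phi_tx|$ and $d\tau=F\,dt$. Then $d\theta/d\tau=v(\theta)$, where $v$ is the gradient of $\Psi$ on the sphere, and $F'=8\Psi(\theta)F^2$. A local maximum of an analytic function is a stable equilibrium of its gradient flow \cite{ak}. So an orbit starting close enough to $c$ stays close to $c$.

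Along such an orbit, $F$ has a simple pole at a finite time $t_*$, and $t_*-t=O(1/F)=O(e^{-\tau})$. Since $\Psi(\theta)=F'/8F^2$ is a bounded rational function of $t$,
\[
\int_\tau^\infty|v|^2\,d\tau=\lim_{t\to t_*}\Psi(\theta)-\Psi(\theta(\tau))=O(e^{-\tau}).
\]
Take the orbit on a local centre manifold at $c$, which is tangent to $Z_1(c)$. There $v$ is almost in the kernel of the spherical Hessian, so $d|v|^2/d\tau\ge-\frac12|v|^2$. The two estimates force $v=0$. Thus the centre manifold consists of critical points and lies in $M$.

On the other hand, $M$ lies near $c$ in the set where the $Z_0(c)$-component of $v$ vanishes. By the implicit function theorem, this set is an analytic submanifold of dimension $\dim Z_1(c)$. The three sets therefore coincide near $c$.

\medskip
(ii) \emph{Decoupling.} Let $S$ be the symmetric trilinear map with $\nabla\Psi(x)=S(x,x,x)$. Let $z\in Z_0(c)$, so that $S(c,c,z)=0$, and put $C=\langle S(z,z,z),c\rangle$. With $s=(1-2t)^{-1/2}$,
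\[
\phi_t(c+\epsilon z)=sc+\epsilon z+\epsilon^2u_2+\epsilon^3u_3+\cdots,
\]
where $u_2$ and $u_3$ vanish at $t=0$ and
\[
\langle z,u_2\rangle'=3sC,\qquad \langle c,u_3\rangle'=3s^2\langle c,u_3\rangle+C .
\]
Hence $\langle z,u_2\rangle=3C(1-s^{-1})$ and $\langle c,u_3\rangle=C(s^3-s^{-2})/5$. The coefficient of $\epsilon^3$ in $F$ is
\[
C\Bigl(\frac25s^4+6-\frac{32}{5s}\Bigr).
\]
It must be rational in $t$, so $C=0$.

We claim that $S(c,z,z)=0$. Its component along $c$ vanishes because $S(c,c,z)=0$. Its component in $Z_0(c)$ vanishes by polarization of $C=0$. For the component in $Z_1(c)=T_cM$, differentiate $\langle S(c,c,z),z\rangle=0$ along $M$, with $z$ a section of the bundle $Z_0$.

Differentiating $C=0$ in the same way now gives $S(z,z,z)\perp Z_1(c)$. Therefore
\[
\nabla\Psi(tc+z)=t^3c+\nabla\Psi(z),\qquad\nabla\Psi(z)\in Z_0(c)\qquad(z\in Z_0(c)).
\]

\medskip
(iii) The subspace $Z_0(c)$ is thus invariant under the flow, and the restriction of $\Psi$ to it satisfies the hypotheses of the lemma. Given $x$, choose $c\in M$ maximizing $\langle c,x\rangle$. Then $x\perp T_cM$, so $x=x_1c+z$ with $z\in Z_0(c)$. We apply the induction hypothesis to $z$. \hfill$\square$

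\subsection*{Step 5. The blocks}

By (\ref{spec}),
\begin{equation}
\phi_tx=\sum_i\frac{x_i\,c_i}{\sqrt{1-2a_ix_i^2t}}+x_0 .\label{flow}
\end{equation}
We may merge the terms with equal $a_ix_i^2$ and take all $x_i>0$, without affecting (\ref{spec}). By (\ref{flow}) the decomposition is then unique, and hence semialgebraic in $x$. The numbers $a_i/4$ are critical values of $\Psi$ on the sphere, so they form a finite set. We can therefore choose a connected open set on which the number $k$ of terms and the $a_i$ are constant, and on which $x_i,c_i,x_0$ are analytic.

By (\ref{spec}), $\Hess\Psi(c_i)$ kills $x_0$ and the $c_j$ with $j\ne i$. Differentiating $\nabla\Psi(c_i)=a_ic_i$ shows that $dc_i$ takes its values in the eigenspace for $a_i$. So $dc_i$ is orthogonal to $x_0$ and to all the $c_j$. From $x_i=\langle x,c_i\rangle$ we obtain $\nabla x_i=c_i$.

The function $\kappa=|x_0|^2=\varrho-\sum x_i^2$ is the value of $\varrho\circ\phi_t$ at $t=\infty$, so $\kappa\in K$. Its gradient is $2x_0$. By lemma \ref{l2} and homogeneity, $x_0$ is the orthogonal projection of $x$ on a fixed subspace $X_0$, possibly zero. The form $\Psi$, the $x_i$ and the $c_i$ depend only on the component of $x$ in $X_+=X_0^\perp$.

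Let $L\subset X_+$ be a small connected piece of a level set of $(x_1,\dots,x_k)$. It lies in a sphere, and the $c_i$ form a parallel normal frame. The shape operators $-dc_i$ therefore commute. Let $v$ be a common eigenvector, with $dc_i(v)=n_iv$. Since $x=\sum x_ic_i$ on $L$, we have $\sum n_ix_i=1$. Differentiating (\ref{spec}) along $v$ gives
\[
\Bigl(\sum n_it_i\Bigr)\Hess\Psi\Bigl(\sum t_ic_i\Bigr)v=\Bigl(\sum a_in_it_i^3\Bigr)v .
\]
So $\sum n_it_i$ divides $\sum a_in_it_i^3$. A diagonal cubic involving three or more variables is irreducible. Hence at most two of the $n_i$ are non zero, and if there are two they satisfy $a_in_j^2=a_jn_i^2$. This leaves finitely many possibilities for $(n_i)$. The principal curvatures are thus constant, and $L$ is isoparametric.

By analyticity, $\Psi$ is basic for the resulting partition of $X_+$, and it equals $\frac14\sum a_it_i^4$ on every section. The walls are the hyperplanes $\sum n_it_i=0$. The reflection in a wall involving two indices preserves $a_it_i^4+a_jt_j^4$. It must exchange the two coordinate axes, which carry the local maxima of this form on the unit circle. So $a_i=a_j$, and the wall is $t_i=\pm t_j$.

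Join $i$ and $j$ when there is such a wall. On each connected component of this graph, after changing the signs of some $c_i$, the Weyl group is of type $A$, $B$ or $D$ in its standard form. The product decomposition now gives blocks with
\[
X_+=X_1\oplus\dots\oplus X_s,\qquad\Psi=\sum_b a_b\Phi_b .
\]

\subsection*{Step 6. The terms of lower degree}

For generic $x$, analytic continuation of (\ref{flow}) around $t=1/(2a_ix_i^2)$ changes the sign of the $i$-th term only. By ($\alpha$), \emph{every element of $K$ is even in each $x_i$}, the frame and $x_0$ being fixed.

Hence $Q'_1$ depends only on $x_0$, and $Q'_2$ is the sum of a form in $x_0$ and a form $\frac12\langle Ax,x\rangle$ on $X_+$. Applying $\Gamma(Q'_2,\cdot)$ repeatedly to $Q'_2$, we see that all the forms $\langle A^nx,x\rangle$ are even in each $x_i$. So $\langle A^nc_i,c_j\rangle=0$ for $i\ne j$. Frames of different blocks can be chosen independently. Therefore $A$ preserves each $X_b$ and is compatible there.

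Evenness also gives $Q'_3=\sum_ix_i^2\,l_i(x_0)+C_0(x_0)$, with a cubic form $C_0$ and linear forms $l_i$ depending on the frame. To show that the $l_i$ vanish, put $\zeta=\nabla Q'_3\cdot\nabla$ and let $\epsilon^2=0$.

For $f\in\cO$ of degree $m$, let $\tilde f=f_m+\epsilon f_{m-1}$ be built from the first two terms of its expansion at infinity. The two components of $(\xi+\epsilon\zeta)^n\tilde f$ are the terms of degrees $m+2n$ and $m+2n-1$ of $(-\cL/2)^nf\in\cO$. They vanish for large $n$. If $\kappa=f/g$ with $f,g\in\cO$, then $\kappa=\tilde f/\tilde g$ by homogeneity. So $\exp(t(\xi+\epsilon\zeta))\kappa$ is rational in $t$. As $\xi\kappa=0$, its coefficient of $\epsilon$ is
\[
\int_0^t(\zeta\kappa)\circ\phi_{t'}\,dt'=6t\,C_0(x_0)-\sum_i\frac{l_i(x_0)}{a_i}\log(1-2a_ix_i^2t).
\]
Hence $l_i=0$.

Finally, the restriction of $Q'$ to $X_0$ has degree at most $3$ and tends to $+\infty$. After a translation in $X_0$ it is a positive definite quadratic form plus a constant, which we absorb in $Q''$. This proves (\ref{Qform}) for every $r$.

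\subsection*{Step 7. The scalar case}

Let $r=1$. Since $\cW\subset hK$, the operator $\Delta_h$ preserves $K$ for every non zero $h\in\cW$.

\paragraph{Admissibility.} For $n\ge2$, the function $p_n=\sum_ia_i^{n-1}x_i^{2n}$ is proportional to $\xi^{n-1}\varrho$ and lies in $K$. By (\ref{rad}),
\[
\Delta_hp_n=\sum_i\partial_i^2p_n+2n\sum_i(a_ix_i^2)^{n-1}\,x_i\partial_i\log|Jh^2| .
\]
All these functions are even in every $x_j$. By the Vandermonde determinant, so is each $x_i\partial_i\log|Jh^2|$, on a generic section and for generic $x_0,x''$.

Take two indices $1,2$ in one block, and let $o_\pm$ be the order of $h$ along $x_1\pm x_2=0$ in the section. Evenness gives
\[
m_-+2o_-=m_++2o_+ ,
\]
which is the parity condition in (\ref{adm}).

If $m_+=0$, the hyperplane $x_1+x_2=0$ is not a wall. Its generic points sweep out a smooth hypersurface of $\R^V$, and $o_+$ is the order of $h$ along this hypersurface. Choose $h\in\cW$ for which that order is minimal. If it were $2$ or more, $Th\in\cW$ would have order $o_+-2$. So $o_+\le1$, and $0<m_-=2(o_+-o_-)$ forces $m_-=2$.

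\paragraph{The potential.} Both $T(h)/h$ and $\Delta_hQ'$ lie in $K$. By (\ref{T}), their difference is $U-|\nabla Q'|^2$ plus terms of degree $\le0$ in $x'$. By Step 2,
\[
U=|\nabla Q'|^2+R(x')+U''(x''),
\]
where $R\in K$ is a polynomial without constant term.

The operator $T-R$ raises the degree in $x'$ by at most $2$, and it does not raise the degree in $x_0$. Since $\cW$ is finite dimensional, $R$ has degree at most $2$ and does not depend on $x_0$. By evenness, $R=\sum_iR(c_i)x_i^2$ in every frame.

Let $f$ be the part of highest degree in $x'$ of an element of $\cW$ for which this degree is maximal. Then $(2\xi+R+\Delta\Psi)f=0$. Take the part of lowest order in $z$ at a frame vector $c$ of $X_b$. By (\ref{xi0}) and ($\beta$), we find $R(c)+\Delta\Psi(c)\in-2a_b\N$. Moreover $\Delta\Psi(c)=a_b(3+\sum\mu_j)$. So $R(c)=-a_b\nu_b$ with a positive integer $\nu_b$.

The frame vectors of a block form, up to sign, a single connected leaf. Hence $\nu_b$ does not depend on $c$. This gives (\ref{Uform}) and ends the proof of proposition~\ref{p2}.

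\section{Summary and Conclusions}

We have determined the exponents of all scalar polynomial oscillators which have an algebraic sector with a hidden symmetry. Once the spectators are removed, each exponent is a sum of a positive quadratic form and of terms $a\Phi+\frac12\langle Ax,x\rangle$, with $\Phi$ the quartic of an admissible block and $A$ compatible. The potential is then fixed up to an additive constant and one integer for each block. A hidden symmetry for a single value $N\ge2$ thus implies the existence of an infinite series of QES operators with the same exponent.

The proof does not go through a list of Lie algebras. The hidden symmetry makes the norm rational along the gradient flow of the leading form of $Q$ and makes the exponents of this flow non negative integers. These two facts produce the degree six and the isoparametric geometry.

The result has three limits. The form $p(x)e^{-Q(x)}$ of the algebraic states, with $Q\to+\infty$, is part of our hypotheses. We have not listed the integers $\nu_b$ which occur besides $\nu_0+4N$. For the matrix operators of \cite{bn}, proposition~\ref{p2} gives the necessary form of the scalar exponent, and the possible matrix couplings remain to be classified.

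\end{document}
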